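\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}
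\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\parindent=0pt
\addtolength{\parskip}{0.5\baselineskip}

\title{Divided powers and the Mil'ner property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We say that a finite dimensional restricted Lie algebra $\LL$ over an algebraically closed field of characteristic $p$ has the Mil'ner property if the reduced enveloping algebra $U_\chi(\LL)$ and the reduced symmetric algebra $S_\chi(\LL)$ are isomorphic as adjoint modules for all $\chi\in\LL^*$. Premet showed that the Richardson property is sufficient for this and asked which Lie algebras admit such isomorphisms. For $p>3$ we answer the question for all $\LL$ without nonzero nil ideals: the Mil'ner property holds exactly when $\LL$ is the Lie algebra of a standard reductive group. For arbitrary $\LL$ with the Mil'ner property we determine the possible quotients by the radical. It follows that a simple Lie algebra has an equivariant filtered isomorphism $U(\LL)\cong S(\LL)$ if and only if it is classical and $p$ is very good.
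\end{abstract}
\maketitle

\section{Preliminaries and the statement of the main results}
\subsection{Restricted Lie algebras}\label{restricted}
All Lie algebras in this note are finite dimensional over an algebraically closed field $\kk$ of characteristic $p>0$. We write $\z(\LL)$ for the centre of $\LL$, $\rad\LL$ for its largest solvable ideal, and $\fc_\LL(Y)$ for the centraliser of a subset $Y$. The lower central series of an ideal $I$ is $I=I^1\supseteq I^2\supseteq\cdots$. The general facts recalled below can be found in \cite[Vol.~I, Ch.~1]{St}.

Let $\LL$ be restricted. Every $x\in\LL$ has a Jordan decomposition $x=x_s+x_n$. A subspace is \emph{nil} if its elements are nilpotent with respect to the $p$-operation. The largest nil ideal $\rad_p\LL$ is restricted, and it vanishes if and only if $\LL$ has a faithful completely reducible restricted module. By the Engel--Jacobson theorem, a set of nilpotent endomorphisms which is closed under commutators is simultaneously strictly triangular. In particular, a set of nilpotent elements of $\LL$ closed under brackets spans a nil subalgebra.

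An element $h$ is \emph{toral} if $h^{[p]}=h$. Tori are spanned by toral elements, and both tori and toral elements lift along surjective restricted homomorphisms. Fix a torus $\ft\subseteq\LL$ of maximal dimension and let
$$\LL=H\oplus\bigoplus_{\alpha\in\Gamma}\LL_\alpha,\qquad H=\fc_\LL(\ft),$$
be the root space decomposition. The algebra $H$ is nilpotent, its semisimple elements lie in $\ft$, and the roots take values in $\F_p$ on the toral elements of $\ft$. For $\alpha\in\Gamma$ we put
$$\LL(\alpha):=\fc_\LL(\ker\alpha)=H\oplus\bigoplus_{i\in\F_p^\times}\LL_{i\alpha}.$$

\subsection{Motivation for the Mil'ner property}
For $\chi\in\LL^*$ consider the algebras
$$U_\chi(\LL)=U(\LL)\big/\big(x^p-x^{[p]}-\chi(x)^p\mid x\in\LL\big),\qquad
S_\chi(\LL)=S(\LL)\big/\big((x-\chi(x))^p\mid x\in\LL\big).$$
We always regard them as $\LL$-modules under the adjoint action. We say that $\LL$ has the \emph{Mil'ner property} if $U_\chi(\LL)\cong S_\chi(\LL)$ as $\LL$-modules for every $\chi$.

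In characteristic zero, symmetrisation identifies the adjoint modules $S(\LL)$ and $U(\LL)$. In characteristic $p$ it is defined only in degrees below $p$. A substitute goes back to Mil'ner \cite{Mi}. Friedlander and Parshall \cite{FP} used it to obtain an equivariant filtered isomorphism $U(\g)\cong S(\g)$ for Lie algebras of reductive groups, under restrictions on $p$; see also \cite{Ta}, and \cite{To} for centralisers. Premet \cite[Prop.~2.3]{P98} proved that the Mil'ner property follows from the \emph{Richardson property}, which requires a faithful restricted representation $\rho\colon\LL\to\gl(V)$ of finite dimension such that $\rho(\LL)$ has an $\LL$-stable complement in $\gl(V)$. By \cite{P98, PSk}, an isomorphism $U_\chi(\LL)\cong S_\chi(\LL)$ identifies the support variety of $U_\chi(\LL)$ with the restricted nullcone of the stabiliser of $\chi$.

For this reason Premet raises in \cite[\S1.2]{P23} the question of which restricted Lie algebras admit these isomorphisms. The main theorem of that paper concerns the sufficient condition. It shows for $p>3$ that a Lie algebra with an irreducible Richardson module comes from a standard reductive group, as conjectured in \cite{P98}; see also \cite[Problem~7]{BF}. This does not decide whether the isomorphisms exist, by some other construction, for the simple Lie algebras of Cartan type, for $\mathfrak{psl}_p$, or for ${\rm E}_8$ with $p=5$. For instance, the recent descriptions of the centre of $U(W(2;\underline1))$ in \cite{MP, Be} lift symmetric invariants to central elements by special arguments which use the grading.

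\subsection{The statement of the main results}
Let $p>3$. Then $p$ is \emph{good} for a root system unless $p=5$ and there is a component of type ${\rm E}_8$. It is \emph{very good} if, moreover, there is no component of type ${\rm A}_{kp-1}$. We call a restricted Lie algebra \emph{standard} if it is a direct sum of a torus, of algebras $\gl_{kp}$ with $k\ge1$, and of Lie algebras of simple algebraic groups for which $p$ is very good. These are the Lie algebras of the standard reductive groups in the sense of \cite{P23}; see \cite[\S2.1]{PSt}.

Let $F_n(\LL)$ be the span in $U_0(\LL)$ of the products of at most $n$ elements of $\LL$. By a \emph{retraction} we mean a homomorphism of $\LL$-modules $\pi\colon F_p(\LL)\to\LL$ which is the identity on $\LL$.

Our first theorem answers Premet's question when $\rad_p\LL=0$. This class contains all semisimple restricted Lie algebras and the Lie algebras of all reductive groups.

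\begin{Theorem}\label{main1}
Suppose $p>3$ and let $\LL$ be a restricted Lie algebra with $\rad_p\LL=0$. The following are equivalent:
\begin{itemize}
\item[(1)] $\LL$ has the Mil'ner property;
\item[(2)] $U_0(\LL)\cong S_0(\LL)$ as $\LL$-modules;
\item[(3)] $\LL$ admits a retraction;
\item[(4)] $\LL$ has the Richardson property;
\item[(5)] $\LL$ is standard.
\end{itemize}
\end{Theorem}

A faithful irreducible restricted module forces $\rad_p\LL=0$, so this contains the conjecture proved in \cite{P23}. The second theorem places no condition on the radical.

\begin{Theorem}\label{main2}
Suppose $p>3$ and let $\LL$ be a restricted Lie algebra which has the Mil'ner property or, more generally, admits a retraction. Then $\LL/\rad_p\LL=\g+\fc$, where $\g$ is a standard restricted ideal and its centraliser $\fc$ is a nilpotent Lie algebra. Consequently $\LL/\rad\LL\cong\Lie(G)$ for a semisimple group $G$ of adjoint type for which $p$ is good. Every such $G$ arises from a Lie algebra with the Mil'ner property.
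\end{Theorem}

There is a counterpart for Lie algebras that are not assumed to be restricted. An isomorphism $U(L)\to S(L)$ is \emph{filtered} if, for every $n$, it maps the $n$th term $U^{\le n}(L)$ of the canonical filtration onto $\bigoplus_{i\le n}S^i(L)$.

\begin{Corollary}\label{main3}
Suppose $p>3$ and let $L$ be any Lie algebra over $\kk$. If there is a filtered isomorphism of $L$-modules $U(L)\cong S(L)$, then $L$ has a $p$-operation for which the conclusions of Theorem~\ref{main2} hold. If $\rad L=0$, such an isomorphism exists if and only if $L$ is a direct sum of Lie algebras of simple algebraic groups for which $p$ is very good.
\end{Corollary}

Thus symmetrisation has no analogue for any simple Lie algebra of Cartan or Melikyan type, for $\fsl_{kp}$, $\mathfrak{psl}_{kp}$ or $\mathfrak{pgl}_{kp}$, or for ${\rm E}_8$ in characteristic $5$.

\subsection{The method and the results used}\label{used}
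The proof in \cite{P23} projects the Jacobson--Morozov lemma from $\gl(V)$ to $\LL$ and thereby excludes sandwich elements. This is not available here, since even nil Lie algebras can have the Mil'ner property. Instead we project an operator on $U_0(\LL)$ which plays the part of $(\ad a)^p/p!$. For toral $a$ it refines the eigenspace decomposition of $\ad a$ to a grading by a group of exponent $p^2$. Such gradings force $\LL(\alpha)/\rad\LL(\alpha)$ to be $0$ or $\fsl_2$. This gives $\LL$ a Weyl group, and the remaining restrictions come from the fact that a retraction commutes with it.

We rely on the following three results. In (B) and (C) we assume $p>3$.

(A) (Block \cite{Bl}.) A minimal ideal of a semisimple Lie algebra has the form $S\otimes\OO$, where $S$ is simple and $\OO=\kk[X_1,\dots,X_n]/(X_1^p,\dots,X_n^p)$ with $n\ge0$. Moreover, $\Der(S\otimes\OO)=((\Der S)\otimes\OO)\rtimes\Der\OO$.

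(B) (Wilson \cite{Wi}, Premet \cite{P94}; see \cite[Vol.~II]{St}.) The simple Lie algebras of absolute toral rank one are $\fsl_2$, $W(1;\underline1)$ and $H(2;\underline1)^{(2)}$.

(C) (Mills--Seligman; see \cite[Ch.~II]{Se}.) Let $\fa$ be a perfect centreless Lie algebra with an abelian Cartan subalgebra which acts diagonalisably. Suppose that for every nonzero root $\alpha$ we have $\dim[\fa_\alpha,\fa_{-\alpha}]=1$ and no set $\beta+\F_p\alpha$ consists entirely of weights of $\fa$. Then $\fa$ is isomorphic to a Chevalley algebra modulo its centre, and the isomorphism can be chosen to take the given Cartan subalgebra to the standard one.

\section{Retractions and divided powers}
\subsection{}
The first proposition holds for all $p$. The implication (3)$\Rightarrow$(1) is the construction of \cite{Mi, FP, P98}, which we include in the form we need. The implication (2)$\Rightarrow$(3) is a dimension count in the manner of Miyata \cite{Miy}.

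\begin{Proposition}\label{criterion}
For a restricted Lie algebra $\LL$ the following are equivalent:
\begin{itemize}
\item[(1)] $\LL$ has the Mil'ner property;
\item[(2)] $U_0(\LL)\cong S_0(\LL)$ as $\LL$-modules;
\item[(3)] the inclusion of $\LL$-modules $\LL\subset U_0(\LL)$ splits.
\end{itemize}
If they hold, there is a filtered isomorphism of $\LL$-modules $U(\LL)\cong S(\LL)$.
\end{Proposition}
\begin{proof}
Clearly (1) implies (2). Assume (2) and put $A=U_0(\LL)$. The canonical filtration gives ${\rm gr}(A/\LL)\oplus\LL\cong S_0(\LL)\cong A$. Hence
$$\dim\Hom_\LL(A/\LL,\LL)\le\dim\Hom_\LL({\rm gr}(A/\LL),\LL)=\dim\Hom_\LL(A,\LL)-\dim\End_\LL(\LL).$$
So the restriction map $\Hom_\LL(A,\LL)\to\End_\LL(\LL)$ is onto, and (3) follows.

Assume (3) and let $\pi$ be the composite $U(\LL)\to U_0(\LL)\to\LL$. For $x_1,\dots,x_n\in\LL$ put
$$\mu(x_1\cdots x_n)=\sum_P\prod_{B\in P}\pi(x_B)\in S(\LL).$$
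Here $P$ runs over the set partitions of $\{1,\dots,n\}$, and $x_B$ is the product of the $x_i$ with $i\in B$ in increasing order. Interchanging $x_i$ and $x_{i+1}$ does not alter the total contribution of the partitions which separate $i$ from $i+1$. The contribution of the other partitions changes by the value of $\mu$ on the word with $[x_i,x_{i+1}]$ in place of $x_ix_{i+1}$. So $\mu$ is well defined on $U(\LL)$. It is equivariant and induces the identity on the associated graded space, hence is a filtered isomorphism.

Now apply $\mu$ to $x^pu$, where $u$ is a word. Permuting the first $p$ indices cyclically preserves the summands, so only the fixed partitions contribute. In such a partition these $p$ indices either lie in one block or are all singletons. Since $\pi$ factors through $U_0(\LL)$, we get $\mu(x^pu)=\mu(x^{[p]}u)+x^p\mu(u)$. Therefore
$$\mu\big((x^p-x^{[p]}-\chi(x)^p)u\big)=(x-\chi(x))^p\mu(u),$$
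and $\mu$ induces an isomorphism $U_\chi(\LL)\to S_\chi(\LL)$ for every $\chi$.
\end{proof}

\subsection{}\label{divided}
\emph{From now on $p>3$, and until the end of Subsection~\ref{independence} we assume that $\LL$ has a retraction $\pi$.} If $C=\fc_\LL(Y)$, then $F_p(C)$ commutes with $Y$, so $\pi(F_p(C))\subseteq C$. Thus $\pi$ restricts to a retraction for every centraliser, in particular for $H$ and for each $\LL(\alpha)$.

Let $D=\ad a$ be an inner derivation of a Lie algebra $\fa$. We call a linear map $\delta\colon\fa\to\fa$ a \emph{divided power} of $D$ if
\begin{equation}\label{E1}
\delta[x,y]=[\delta x,y]+[x,\delta y]+\sum_{i=1}^{p-1}\frac{[D^ix,D^{p-i}y]}{i!\,(p-i)!}\qquad(\forall\,x,y\in\fa).
\end{equation}
The last sum is Gerstenhaber's obstruction to integrating $D$; see \cite{Ge}, and \cite{Vi} for its role in deforming Lie algebras of Cartan type. For any ideal $J$ of $\fa$, formula \eqref{E1} shows that
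\begin{equation}\label{E2}
J+\delta J\ \text{ is an ideal of }\fa,\qquad\delta[J,J]\subseteq J.
\end{equation}

\begin{Lemma}\label{L1}
For $a\in\LL$ the derivation $D=\ad a$ has a divided power $\delta_a$ with the following properties:
\begin{itemize}
\item[(1)] $\delta_a$ vanishes on $\fc_\LL(a)$, has image in $[a,\LL]$, and preserves every centraliser containing $a$;
\item[(2)] for $x\in\LL$ we have
\begin{equation}\label{E3}
\delta_a(x^{[p]})\equiv[a,x]^{[p]}+(\ad x)^{p-1}(\delta_ax)
\end{equation}
modulo the span of the commutators of length $p$ in $x,Dx,\dots,D^{p-1}x$;
\item[(3)] if $x$ lies in an ideal $I$ and $[a,x^{[p]}]=0$, then $[a,x]^{[p]}\in I^3$.
\end{itemize}
\end{Lemma}
\begin{proof}
The polynomial
$$\theta(l,r)=\frac1{p!}\Big((l-r)^{p-1}-\sum_{i=0}^{p-1}l^ir^{p-1-i}\Big)$$
has coefficients in $\Z_{(p)}$. Let $a$ be an element of an associative $\Z_{(p)}$-algebra $A$, and let $l$ and $r$ be left and right multiplication by $a$. Put $D=l-r$ and $\Delta=D\,\theta(l,r)$, so that $p!\,\Delta=D^p-\ad(a^p)$. The Leibniz rule gives
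\begin{equation}\label{E4}
\Delta(xy)=(\Delta x)y+x(\Delta y)+\sum_{i=1}^{p-1}\frac{(D^ix)(D^{p-i}y)}{i!\,(p-i)!}
\end{equation}
in the free algebra on $a,x,y$, where we may cancel $p!$, and hence in every $A$.

Take $A=U_0(\LL)$. For $x\in\LL$ we have $\theta(l,r)x\in F_p(\LL)$, and the map $\epsilon\colon x\mapsto\pi(\theta(l,r)x)$ commutes with $D$. Put $\delta_a=\pi\circ\Delta|_\LL=D\epsilon=\epsilon D$. Then (1) is clear, and \eqref{E1} follows by applying $\pi$ to the formula for $\Delta[x,y]$ given by \eqref{E4}.

By \eqref{E4}, the map $\phi=\sum_{i<p}t^iD^i/i!+t^p\Delta$ is an algebra homomorphism $A\to A[t]/(t^{p+1})$. Compare the coefficients of $t^p$ in $\phi(x^{[p]})=\phi(x)^p$. The terms on the right which involve $\Delta x$ add up to $\sum_ix^i(\Delta x)x^{p-1-i}=(\ad x)^{p-1}(\Delta x)$. By Jacobson's formula, the others add up to $(Dx)^p$ plus commutators as in (2). Applying $\pi$ gives \eqref{E3}.

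In the situation of (3) the left side of \eqref{E3} vanishes, and all terms other than $[a,x]^{[p]}$ lie in $I^{p-1}\subseteq I^3$.
\end{proof}

\subsection{}
Let $\omega(i,j)=\sum_{s=1}^{p-1}i^sj^{p-s}/(s!\,(p-s)!)$. This is the reduction of the polynomial $((i+j)^p-i^p-j^p)/p!$, so it is a symmetric $2$-cocycle. Hence $\Lambda:=\F_p\times\kk$ is an abelian group under
$$(i,c)+(j,d)=(i+j,\,c+d+\omega(i,j)).$$
Since $\sum_{j\in\F_p}\omega(j,1)=-1/(p-1)!=1$, we have
\begin{equation}\label{E5}
p\cdot(i,c)=(0,i).
\end{equation}

Let $h$ be an element of a Lie algebra $\fa$ with $(\ad h)^p=\ad h$. A \emph{lift} of $h$ is a divided power $\delta$ of $\ad h$ which vanishes on $\fc_\fa(h)$. By \eqref{E1}, a lift commutes with $\ad h$. Let $\fa_{(i,c)}$ be the generalised $c$-eigenspace of $\delta$ on the $i$-eigenspace of $\ad h$.

\begin{Lemma}\label{L2}
Let $\delta$ be a lift of $h\in\fa$.
\begin{itemize}
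\item[(1)] The spaces $\fa_{(i,c)}$ form a $\Lambda$-grading of $\fa$, with $\fa_0=\fc_\fa(h)$ and $\fa_{(0,c)}=0$ for $c\ne0$.
\item[(2)] The map $\delta$ preserves every perfect ideal, and every ideal $J$ such that $\fa/J$ is semisimple.
\item[(3)] If $h\in\LL$ is toral, then $\delta_h$ is a lift of $h$. In the resulting grading of $\LL$, every homogeneous $x$ of nonzero degree satisfies $x^{[p]}=0$.
\end{itemize}
\end{Lemma}
\begin{proof}
If $[h,x]=ix$ and $[h,y]=jy$, then \eqref{E1} becomes
$$(\delta-c-d-\omega(i,j))[x,y]=[(\delta-c)x,y]+[x,(\delta-d)y].$$
This proves (1).

Perfect ideals are preserved by \eqref{E2}. If $\fa/J$ is semisimple, consider its ideal $I=(J+\delta J)/J$. Since $\delta\fa\subseteq[h,\fa]$, the operator $\ad h$ has no zero eigenvalue on $I$. If $x\in I$ is an eigenvector of $\ad h$, then $\ad x$ shifts eigenvalues by a nonzero element of $\F_p$, and so $(\ad x)^{p-1}I=0$. By the Engel--Jacobson theorem $I$ is nilpotent. Thus $I=0$, proving (2).

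The first claim of (3) is contained in Lemma~\ref{L1}(1). Let $x$ have degree $(i,c)$ with $i\ne0$. Then $[h,x^{[p]}]=0$ and the commutators in Lemma~\ref{L1}(2) vanish, so $ix^{[p]}=-(\ad x)^{p-1}(\delta_hx)$. The right side has degree $p\cdot(i,c)=(0,i)$, and is therefore zero by (1).
\end{proof}

\section{The case of a single root}
\subsection{}
In this section we fix $\alpha\in\Gamma$ and put $M=\LL(\alpha)$ and $R=\rad M$. The results of Section~2 apply to $M$.

\begin{Proposition}\label{P1}
The algebra $\bar M=M/R$ is either zero or isomorphic to $\fsl_2$.
\end{Proposition}
\begin{proof}
Suppose $\bar M\ne0$. Since $\ft$ has maximal dimension and $\ker\alpha$ is central in $M$, the tori of $\bar M$ have dimension at most one. Two distinct minimal ideals of $\bar M$ would have commuting, linearly independent toral elements in their $p$-closures. So $\bar M$ has a unique minimal ideal $I$, and it is a restricted subalgebra of $\Der I$. By (A), $I=S\otimes\OO$. The subalgebra $S\otimes1$ of $\bar M$ has absolute toral rank one, so $S$ is one of the three restricted Lie algebras in (B). Let $\m$ be the maximal ideal of $\OO$.

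\emph{Every toral element $h\in S$ has a lift in $S$.} Indeed, $h\otimes1$ is the image of a toral element of $M$, which has a lift in $M$. By Lemma~\ref{L2}(2) this lift passes successively to $\bar M$, to $I$, and to $S=I/(S\otimes\m)$.

Suppose $S\not\cong\fsl_2$. We exhibit elements $e_i\in S$, $i\in\F_p$, such that $[e_i,e_j]=(j-i)e_{i+j}$, the element $h=e_0$ is toral, and for $i\ne0$ the $i$-eigenspace $S(i)$ of $\ad h$ is an indecomposable $\fc_S(h)$-module.

For $S=W(1;\underline1)=\Der\big(\kk[u]/(u^p-1)\big)$ take $e_i=u^{i+1}\partial_u$. Here $\dim S(i)=1$.

For $S=H(2;\underline1)^{(2)}$ give $\kk[u,v]/(u^p-1,v^p)$ the bracket $\{f,g\}=f_vg_u-f_ug_v$. Then $S$ is the span, modulo constants, of the $u^av^b$ with $0\le a,b<p$ and $(a,b)\ne(p-1,p-1)$. Take $e_i=u^{i+1}v$, so that $h=uv$. For $i\ne0$ the space $S(i)$ has basis $u^ih^m$, $0\le m<p$. As $p>3$, we have $h^2\in\fc_S(h)$. This element acts on $S(i)$ as multiplication by $2ih$, that is, as a single Jordan block.

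In both cases it follows that each $S(i)$ is homogeneous for the grading defined by a lift of $h$. Let $w_i\in\Lambda$ be its degree. Then $w_0=0$ and $w_{i+j}=w_i+w_j$ for $i\ne j$. Thus $w_{-1}=-w_1$. Since $2\ne-1$ in $\F_p$, also $w_1=w_2+w_{-1}$, so $w_2=2w_1$. Adding $w_1$ repeatedly we reach $pw_1=w_0=0$, contrary to \eqref{E5}. Hence $S\cong\fsl_2$.

By (A) we now have $\bar M=I\rtimes\fd$ with $\fd\subseteq\Der\OO$. Let $d\in\fd$ and choose a preimage $a\in M$. By \eqref{E2} and Lemma~\ref{L1}(1), $(R+\delta_aR)/R$ is an ideal of $\bar M$ contained in $[d,\bar M]\subseteq(S\otimes d(\OO))\oplus\fd$. As $d(1)=0$, we have $d(\OO)\ne\OO$. So this ideal does not contain $I$ and must be zero. Thus $\delta_a$ induces a map $\delta$ on $\bar M$, which satisfies \eqref{E3} and preserves $I$.

Apply \eqref{E3} to $x=h\otimes g$, where $h\in S$ is a nonzero toral element and $g\in\m$. We have $x^{[p]}=0$, and the elements $h\otimes d^i(g)$ commute. Therefore
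$$h\otimes d(g)^p=-(\ad x)^{p-1}(\delta x)\in S\otimes\m,$$
and $d(g)\in\m$. It follows that $S\otimes\m$ is a nilpotent ideal of $\bar M$. So $\OO=\kk$ and $\bar M=S$.
\end{proof}

\subsection{}
Choose a toral $t\in\ft$ with $\alpha(t)=1$ and grade $M$ by means of $\delta_t$. Then $M_0=H$ and $\LL_{i\alpha}=\bigoplus_cM_{(i,c)}$ for $i\ne0$. The ideal $R$ is graded by Lemma~\ref{L2}(2). For a graded ideal $I$ of $M$ put $I_{i\alpha}=I\cap\LL_{i\alpha}$ and
$$I^\flat:=\sum_{i\ne0}I_{i\alpha}+\sum_{i\ne0}[I_{i\alpha},\LL_{-i\alpha}].$$
This is the ideal of $M$ generated by the root vectors of $I$. It is graded, and $(I^\flat)^\flat=I^\flat$.

\begin{Lemma}\label{L3}
The ideal $R^\flat$ is nil.
\end{Lemma}
\begin{proof}
Let $z\in R^\flat\cap H$. If $\alpha(z_s)\ne0$, then $\LL_{i\alpha}=[z,[z,\LL_{i\alpha}]]\subseteq[R^\flat,R^\flat]$ for all $i\ne0$. This would make $R^\flat$ nonzero and perfect, although it is solvable. So $\ad z$ is nilpotent on $M$. By Lemma~\ref{L2}(3) all homogeneous elements of $R^\flat$ act nilpotently on $M$, and hence $R^\flat$ is a nilpotent Lie algebra.

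We show by induction on dimension that every graded ideal $I=I^\flat\subseteq R^\flat$ of $M$ is nil. If $I\ne0$, then $J=[I,I]^\flat$ is smaller than $I$, hence nil. The root vectors of $M$ map $[I,I]$ into $J$, and they generate a subalgebra containing $I$. So $I^3\subseteq J$.

The space $I$ is spanned by elements $x$ and $[a,x]$, where $x\in I$ is homogeneous of nonzero degree and $a\in M$. For these, $x^{[p]}=0$ by Lemma~\ref{L2}(3), and $[a,x]^{[p]}\in I^3$ by Lemma~\ref{L1}(3). By Jacobson's formula, $y^{[p]}\in I^3\subseteq J$ for all $y\in I$. Thus $I$ is nil.
\end{proof}

\subsection{}
We call the root $\alpha$ \emph{classical} if $\LL_\alpha\not\subseteq R$. In that case $M/R\cong\fsl_2$, and the roots of $\ft$ on $M/R$ are $\pm\alpha$, each with multiplicity one.

\begin{Lemma}\label{L4}
If $\alpha$ is classical, there is an $\fsl_2$-triple $(e_\alpha,h_\alpha,e_{-\alpha})$ such that $e_{\pm\alpha}\in\LL_{\pm\alpha}$, $e_{\pm\alpha}^{[p]}=0$, and $h_\alpha$ is a toral element of $\ft$.
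\end{Lemma}
\begin{proof}
Let $K$ be a graded subalgebra of $M$ of least dimension which maps onto $M/R$. Choose homogeneous preimages $e\in K\cap\LL_\alpha$ and $f\in K\cap\LL_{-\alpha}$ of the usual generators of $\fsl_2$. Then $h=[e,f]\in H$ and $\alpha(h_s)=2$. In particular $e$ and $f$ have opposite degrees, say $w$ and $-w$.

We claim that $K\cap R=0$. Otherwise choose $R'$ maximal among the graded ideals of $K$ which are properly contained in $K\cap R$ and contain its derived algebra. Then $V=(K\cap R)/R'$ is a graded $\fsl_2$-module with no proper nonzero graded submodules. Both $e^p$ and $f^p$ annihilate $V$. So does $h^p-h$, which acts as a nilpotent module endomorphism of degree zero. Hence $V$ is spanned by the vectors $f^iv_0$, $0\le i<p$, for a homogeneous $v_0$ with $ev_0=0$. These have distinct $h$-weights, so all submodules are graded. Thus $V$ is a simple restricted module, of highest weight $m\in\{0,\dots,p-1\}$, say.

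If $m\notin\{0,p-2\}$, the Casimir element acts on $V$ by the nonzero scalar $m(m+2)$, so $H^2(\fsl_2,V)=0$. Taking the degree zero part of a bounding cochain, we get a graded splitting of $K/R'\to\fsl_2$.

If $m\in\{0,p-2\}$, write $[h,e]=2e+v$ in $K/R'$, where $v\in V$ has weight $2$. For $m=0$ this forces $v=0$. For $m=p-2$ the weight $2$ is the lowest weight of $V$, and $e^{p-2}$ is injective on that weight space. As $0=(\ad e)^pf=-e^{p-2}v$, we again have $v=0$. By symmetry $[h,f]=-2f$ in $K/R'$, and there is a graded splitting in this case too.

A graded splitting contradicts the minimality of $K$. This proves the claim, and so $(e,h,f)$ is an $\fsl_2$-triple.

We now keep $e$ fixed and change $h$ and $f$. Call $h\in H$ \emph{admissible} if $(e,h,f)$ is an $\fsl_2$-triple for some $f\in M_{-w}$. Given such a triple, let $C$ be the centraliser of $h^{[p]}-h$ in $M$. It is graded and contains $e$, $f$ and $\delta_fe$. Since $e^{[p]}=0$, formula \eqref{E3} with $a=f$ and $x=e$ gives
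$$h^{[p]}\in(\ad e)^{p-1}(\delta_fe)+\kk e+\kk h+\kk f.$$
Taking components of degree zero, we find $h^{[p]}=[e,f']$ with $f'\in C\cap M_{-w}$. On $C$ the operator $\ad h^{[p]}=\ad h$ is semisimple, so $[h^{[p]},f']=-2f'$. Hence $h^{[p]}$ is admissible.

Iterating, we obtain an admissible element of $\ft$. The admissible elements of $\ft$ are the points of $\ft\cap[e,M_{-w}]$ at which $\alpha$ takes the value $2$, so they span that space. It is therefore a subtorus, and it contains a toral element $h_\alpha$ with $\alpha(h_\alpha)=2$. The corresponding triple has the required properties by Lemma~\ref{L2}(3).
\end{proof}

\section{The general case}
\subsection{}
Let $\Phi\subseteq\Gamma$ be the set of classical roots. For each pair $\pm\alpha\in\Phi$ fix a triple as in Lemma~\ref{L4}, with $h_{-\alpha}=-h_\alpha$, and let $\fs_\alpha$ be its span. Put
$$\n=\rad_pH,\qquad N_\alpha=\LL_\alpha\cap\rad\LL(\alpha)\quad(\alpha\in\Gamma).$$
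Subspaces of this kind are a familiar tool in the classification theory; compare \cite{BW}. We have $\LL_\alpha=N_\alpha$ for $\alpha\notin\Phi$. For $\alpha\in\Phi$ we have $\LL_\alpha=\kk e_\alpha\oplus N_\alpha$ and $\Phi\cap\F_p\alpha=\{\pm\alpha\}$. By Lemma~\ref{L3},
\begin{equation}\label{E6}
[N_\alpha,\LL_{-\alpha}]\subseteq\n\quad(\alpha\in\Gamma),\qquad[\LL_\alpha,\LL_{-\alpha}]\subseteq\kk h_\alpha+\n\quad(\alpha\in\Phi).
\end{equation}

For $\alpha\in\Phi$ the algebra $H$ acts on the line $\LL_\alpha/N_\alpha$ through the function $x\mapsto\alpha(x_s)$. This function is therefore linear, and we denote it again by $\alpha$. It vanishes on $\n$. Regard $\ft$ as a subspace of $\bar H:=H/\n$, and let $W\subseteq{\rm GL}(\bar H)$ be generated by the reflections
$$s_\alpha(x)=x-\alpha(x)h_\alpha\qquad(\alpha\in\Phi).$$
The group $W$ acts on $\ft$ by restricted automorphisms, so it acts on $U_0(\ft)$. The retraction induces a linear map $\bar\pi\colon F_p(\ft)\to\bar H$.

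\begin{Lemma}\label{L5}
The map $\bar\pi$ is $W$-equivariant. If $\sigma\in W$, $d\in\ft$, and $h=(\sigma-1)d$ is fixed by $\sigma$, then
\begin{equation}\label{E7}
(\sigma-1)^{p-1}\,\bar\pi(hd^{p-1})=-h^{[p]}.
\end{equation}
\end{Lemma}
\begin{proof}
Fix $\alpha\in\Phi$. The space $\n+\sum_{i\ne0}N_{i\alpha}$ is an ideal of $\LL(\alpha)$. The quotient $X$ is the direct sum of $\fs_\alpha$ and the trivial $\fs_\alpha$-module $\ker(\alpha|_{\bar H})$. So the actions of $\fs_\alpha$ on $X$ and on $U_0(\fs_\alpha)$ come from $\SL_2$, and $E=\Hom_{\fs_\alpha}(F_j(\fs_\alpha),X)$ is a rational $\SL_2$-module for each $j$.

The weights of $E$ are even and divisible by $p$. Those of $U_0(\fs_\alpha)$ lie between $2-2p$ and $2p-2$. An element of $E$ of positive weight would therefore send some vector of weight $2-2p$ to $e_\alpha$. This is impossible, because $\ad e_{-\alpha}$ kills that vector but not $e_\alpha$. Negative weights are excluded in the same way. Hence $\SL_2$ acts trivially on $E$.

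The space $F_p(\ft)$ is spanned by the products $h_\alpha^jz$ with $z\in F_{p-j}(\ft\cap\ker\alpha)$. For such $z$, the map $u\mapsto\pi(uz)$ induces an element of $E$. It commutes with the Weyl element of $\SL_2$, which gives $\bar\pi((-h_\alpha)^jz)=s_\alpha\bar\pi(h_\alpha^jz)$. This proves equivariance.

Finally, $\sigma$ acts on polynomials in $h$ and $d$ by the substitution $d\mapsto d+h$. So $(\sigma-1)^{p-1}(hd^{p-1})=(p-1)!\,h^p=-h^{[p]}$ in $U_0(\ft)$, and \eqref{E7} follows.
\end{proof}

\begin{Lemma}\label{L6}
If $\beta,\gamma\in\Phi$ and $\gamma\ne\pm\beta$, then $\beta(h_\gamma)\gamma(h_\beta)\ne4$. In particular, $h_\beta$ and $h_\gamma$ are linearly independent, and so are the restrictions of $\beta$ and $\gamma$ to their span.
\end{Lemma}
\begin{proof}
Suppose $\beta(h_\gamma)\gamma(h_\beta)=4$. Put $\sigma=s_\beta s_\gamma$ and $E=\kk h_\beta+\kk h_\gamma$. If $\dim E=1$, then $\sigma$ is the identity on $E$. If $\dim E=2$, then $\sigma|_E$ has determinant $1$ and trace $\beta(h_\gamma)\gamma(h_\beta)-2=2$. Since $(\sigma-1)\bar H\subseteq E$, in both cases $(\sigma-1)^3=0$ on $\bar H$.

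As $\beta$ and $\gamma$ have different kernels in $\ft$, we have $\sigma|_\ft\ne1$. So there is $d\in\ft$ such that $h=(\sigma-1)d$ is nonzero and fixed by $\sigma$. Since $p-1\ge3$, formula \eqref{E7} gives $h^{[p]}=0$, which is impossible in a torus.
\end{proof}

\subsection{}\label{quotient}
We can now identify the largest nil ideal of $\LL$.

\begin{Proposition}\label{P2}
We have $\rad_p\LL=\n\oplus\bigoplus_{\alpha\in\Gamma}N_\alpha$.
\end{Proposition}
\begin{proof}
Denote the right side by $N$. It is $H$-stable, and its intersection with each $\LL(\alpha)$ is an ideal of $\LL(\alpha)$. To see that $N$ is an ideal, it remains to show that $[N_\alpha,\LL_\beta]\subseteq N$ when $\alpha$ and $\beta$ are linearly independent.

If this fails, then $\gamma=\alpha+\beta\in\Phi$ and $[x,y]\in e_\gamma+N_\gamma$ for some $x\in N_\alpha$ and $y\in\LL_\beta$. By \eqref{E6}, modulo $\n$ we have
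$$h_\gamma\equiv[[x,y],e_{-\gamma}]=[x,[y,e_{-\gamma}]]-[y,[x,e_{-\gamma}]]\equiv-[y,[x,e_{-\gamma}]]\in[\LL_\beta,\LL_{-\beta}].$$
Using \eqref{E6} again, we get $\beta\in\Phi$ and $h_\gamma\in\kk h_\beta$, contrary to Lemma~\ref{L6}.

The set $\n\cup\bigcup_\alpha N_\alpha$ is closed under brackets, and it consists of nilpotent elements by Lemma~\ref{L3}. So $N$ is nil. Conversely, a nil ideal is the sum of its $\ft$-weight spaces and meets $H$ inside $\n$. It contains no element of $\LL_\alpha\setminus N_\alpha$, since the bracket of such an element with $e_{-\alpha}$ lies in $H\setminus\n$. Hence it is contained in $N$.
\end{proof}

Thus $\bar\LL:=\LL/\rad_p\LL=\bar H\oplus\bigoplus_{\alpha\in\Phi}\kk e_\alpha$, and
$$\g:=\ft\oplus\bigoplus_{\alpha\in\Phi}\kk e_\alpha$$
is a restricted ideal of $\bar\LL$. Its centraliser $\fc$ lies in $\bar H$ and contains the nilpotent elements of $\bar H$. So $\fc$ is a nilpotent Lie algebra, $\bar H=\ft+\fc$, and $\bar\LL=\g+\fc$. We have to show that $\g$ is standard.

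\subsection{}
Let $\ft'$ be the span of the $h_\alpha$ and put $\g'=\ft'\oplus\bigoplus_{\alpha\in\Phi}\kk e_\alpha$.

\begin{Lemma}\label{L7}
The set $\Phi$ can be identified with a reduced root system, and the $e_\alpha$ can be rescaled, so that the following hold. The inclusion $\Phi\subset\ft^*$ extends additively to the root lattice. There is a surjection $\g_{\rm sc}\to\g'$ from the simply connected Chevalley algebra of type $\Phi$ which sends the root vectors to the $e_\alpha$ and the coroots to the $h_\alpha$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{L6}, the elements of $\Phi$ restrict to distinct nonzero functions on $\ft'$, and two of these are proportional only when they are opposite. The set of restrictions is $W$-stable, because $\g'$ is a restricted $\fs_\alpha$-module for each $\alpha\in\Phi$. All hypotheses of (C) now hold for $\g'/\z(\g')$, except possibly the one on root strings. To check it, we identify $\Phi$ with its restriction to $\ft'$.

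The line $\F_p\alpha$ contains only three weights. Suppose that $\ell=\beta+\F_p\alpha\subseteq\Phi$, where $\alpha,\beta\in\Phi$ are independent. Then the roots in the plane $\F_p\alpha+\F_p\beta$ are exactly $\pm\alpha$ and the points of $\pm\ell$. An affine line in this plane which is not parallel to $\ell$ contains at most three of them. As $p>3$, each $s_\gamma$ with $\gamma\in\ell$ must send $\ell$ to a parallel line. So $s_\gamma$ preserves $\F_p\alpha$, which means that $\alpha(h_\gamma)=0$. But then $\beta(h_{\beta+\alpha})=(\beta+\alpha)(h_\beta)=2$, contrary to Lemma~\ref{L6}.

Hence (C) applies. After rescaling, the $e_\alpha$ map to the root vectors of a Chevalley basis modulo $\z(\g')$. Since $\z(\g')\subseteq\ft'$, the Chevalley relations $[e_\alpha,e_\beta]=n_{\alpha,\beta}e_{\alpha+\beta}$ for $\beta\ne-\alpha$ hold in $\g'$ itself. As $p>3$, the constant $n_{\alpha,\beta}$ is nonzero whenever $\alpha+\beta$ is a root. So sums in the root system agree with sums in $\ft^*$.

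In the same situation, the Jacobi identity for $e_\alpha,e_\beta,e_{-\alpha-\beta}$ expresses $h_{\alpha+\beta}$ through $h_\alpha$ and $h_\beta$ with the same coefficients as in $\g_{\rm sc}$. By induction on height, $\alpha^\vee\mapsto h_\alpha$ extends additively to the coroot lattice. This gives the required surjection.
\end{proof}

\subsection{}\label{independence}
The remaining restrictions come from elements of order $p$ in $W$.

\begin{Lemma}\label{L8}
Let $\Psi_1,\dots,\Psi_r\subseteq\Phi$ be mutually orthogonal subsystems of type ${\rm A}_{p-1}$, and let $\beta_{j,1},\dots,\beta_{j,p-1}$ be a basis of $\Psi_j$ in its usual order. Then the $h_{\beta_{j,i}}$ are linearly independent in $\ft$, and the $\beta_{j,i}$ are linearly independent in $\ft^*$.
\end{Lemma}
\begin{proof}
Put $z_j=\sum_ii\,h_{\beta_{j,i}}$ and $\zeta_j=\sum_ii\,\beta_{j,i}$. Modulo $p$, the kernel of the Cartan matrix of ${\rm A}_{p-1}$ is spanned by $(1,2,\dots,p-1)$. So it suffices to prove that the $z_j$ are independent and that the $\zeta_j$ are independent.

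The span $E_j$ of the $h_\beta$ with $\beta\in\Psi_j$ is an image of the diagonal subalgebra of $\fsl_p$, equivariantly for the symmetric group. The identity matrix maps to $z_j$. Let $y_j$ be the image of ${\rm diag}(1,2,\dots,p)$, and let $\sigma_j\in W$ be the product of reflections in $\Psi_j$ corresponding to the $p$-cycle for which $\sigma_jy_j=y_j+z_j$. A $p$-cycle acts on the diagonal subalgebra of $\fsl_p$ as one Jordan block of size $p-1\ge4$. Therefore
$$y_j\in(\sigma_j-1)E_j,\qquad(\sigma_j-1)^{p-2}E_j=\kk z_j,\qquad(\sigma_j-1)^{p-1}E_j=0.$$

Suppose $\sum c_jz_j=0$, and put $\sigma=\sigma_1\cdots\sigma_r$ and $h=\sum c_jy_j$. Then $h$ is fixed by $\sigma$ and lies in $(\sigma-1)\ft$. By \eqref{E7},
$$h^{[p]}\in(\sigma-1)^{p-1}\bar H\subseteq(\sigma-1)^{p-2}\sum_jE_j\subseteq\sum_j\kk z_j.$$
Applying $\beta_{j,1}$ gives $0=\beta_{j,1}(h)^p=-c_j^p$. So the $z_j$ are independent.

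Now put $x_j=\bar\pi(z_jy_j^{p-1})$. By Lemma~\ref{L5}, the reflections in $\Psi_l$ fix $x_j$ for $l\ne j$, so $\zeta_l(x_j)=0$. Moreover, $(\sigma_j-1)^{p-1}x_j=-z_j\ne0$. If $\zeta_j(x_j)=0$, there is $x'\in E_j$ such that all roots in $\Psi_j$ vanish on $x_j-x'$. Then $(\sigma_j-1)^{p-1}x_j=(\sigma_j-1)^{p-1}x'=0$, a contradiction. Hence the $\zeta_j$ are independent on $\bar H=\ft+\fc$. As they vanish on $\fc$, they are independent on $\ft$.
\end{proof}

\begin{Proposition}\label{P3}
The restricted Lie algebra $\g$ is standard.
\end{Proposition}
\begin{proof}
The root system ${\rm E}_8$ contains a subsystem ${\rm A}_4\times{\rm A}_4$ which spans a sublattice of index $5$. A basis of this subsystem is linearly dependent modulo $5$. So Lemma~\ref{L8} shows that $p$ is good for $\Phi$.

As $p>3$, the Cartan matrix of a component of $\Phi$ is singular modulo $p$ only in type ${\rm A}_{kp-1}$. Its kernel is then spanned by $(1,2,\dots,kp-1)$, and this vector is supported on a subdiagram consisting of $k$ copies of ${\rm A}_{p-1}$. Thus any linear relation among the simple roots in $\ft^*$, or among the corresponding $h_\alpha$, is one of those excluded by Lemma~\ref{L8}. In particular, $\g'\cong\g_{\rm sc}$.

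Let the components of type ${\rm A}_{kp-1}$ have ranks $k_1p-1,\dots,k_sp-1$. Choose a toral $t_j\in\ft$ on which the first simple root of the $j$th of these components takes the value $1$ and all other simple roots of $\Phi$ vanish. Then $\fsl_{k_jp}\oplus\kk t_j\cong\gl_{k_jp}$, with $t_j$ corresponding to the matrix unit $E_{11}$.

The description of the kernel of the Cartan matrix shows that the $t_j$ form a basis of $\ft$ modulo $\ft'+\z(\g)$. Hence $\ft=\ft'\oplus\bigoplus_j\kk t_j\oplus\ft_0$ for a central subtorus $\ft_0$. So $\g$ is the direct sum of $\ft_0$, the algebras $\gl_{k_jp}$, and the remaining components of $\g_{\rm sc}$. These identifications respect the $p$-operation, because they do so on a basis of toral elements and root vectors.
\end{proof}

\subsection{}
We now deduce the results stated in Section~1. Note first that standard Lie algebras have the Richardson property. For $\gl_n$, including $n=1$, one takes the natural module. The Lie algebra of a simple group in very good characteristic has a restricted representation with non-degenerate trace form, by \cite[Cor.~3.10]{P23} for example, and one takes the orthogonal complement. The property passes to direct sums through block diagonal embeddings.

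Next, the Richardson property implies the Mil'ner property by Proposition~\ref{criterion}, since the composite $U_0(\LL)\to\End(V)\to\rho(\LL)\cong\LL$ splits the inclusion of $\LL$. By the same proposition, the Mil'ner property provides a retraction.

\begin{proof}[Proof of Theorem~\ref{main2}]
The decomposition $\bar\LL=\g+\fc$ is given by Subsection~\ref{quotient} and Proposition~\ref{P3}. The quotient $\bar\LL/\fc\cong\g/\z(\g)$ is a direct sum of algebras $\mathfrak{pgl}_{kp}$ and of Lie algebras of simple groups in very good characteristic. It is semisimple, so it equals $\LL/\rad\LL$. Such direct sums are exactly the Lie algebras of the adjoint groups for which $p$ is good. Each of them is the quotient of a standard Lie algebra by its centre, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The discussion above and Proposition~\ref{criterion} give (5)$\Rightarrow$(4)$\Rightarrow$(1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3). By Proposition~\ref{P2} we have $\n=0$, so $\z(H)$ has no nonzero nilpotent elements. Let $I=\{x\in H\mid[H,x]\subseteq\z(H)\}$. Then $I^3=0$, and $x^{[p]}\in\z(H)$ for $x\in I$. Lemma~\ref{L1}(3), applied to $H$, gives $[a,x]^{[p]}=0$ for $a\in H$ and $x\in I$. Hence $[a,x]=0$, that is, $I=\z(H)$. As $H$ is nilpotent, it must be abelian, and so $H=\ft$. Therefore $\LL=\g$, which is standard.
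\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
A filtered isomorphism makes $\kk\oplus L$ a direct summand of $U^{\le p}(L)$. So there is an $L$-module homomorphism $\pi\colon U^{\le p}(L)\to L$ which is the identity on $L$. Put $x^{[p]}=\pi(x^p)$. Then $[x^{[p]},y]=\pi([x^p,y])=(\ad x)^py$. The other axioms of a $p$-operation follow by applying $\pi$ to the corresponding identities for $p$th powers in $U(L)$.

The kernel of $U^{\le p}(L)\to F_p(L)$ is spanned by the elements $x^p-x^{[p]}$, so $\pi$ induces a retraction and Theorem~\ref{main2} applies. If $\rad L=0$, then $L$ is standard by Theorem~\ref{main1}. Being centreless, it has the stated form. The converse follows from Theorem~\ref{main1} and the last assertion of Proposition~\ref{criterion}.
\end{proof}

\begin{Remark}
When $\rad_p\LL\ne0$ one cannot expect a list as in Theorem~\ref{main1}. Every finite dimensional associative algebra $A$, regarded as a restricted Lie algebra, has the Mil'ner property, because multiplication gives a splitting $U_0(A)\to A$.

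The property is also not determined by $\LL/\rad_p\LL$. Let $\LL$ have basis $x,y,z,z'$, with $[x,y]=z$ and $z,z'$ central. Put $z^{[p]}=z'$ and $x^{[p]}=y^{[p]}=(z')^{[p]}=0$. Then $\LL$ is nil, but it has no retraction by Lemma~\ref{L1}(3).
\end{Remark}

\begin{Remark}
In Theorem~\ref{main2} one has $\LL/\rad_p\LL=\g$ if $\rad_p\LL=0$, and also if $\LL$ is perfect, since $\bar\LL/\g$ is nilpotent. We do not know whether this equality always holds.

Apart from Proposition~\ref{criterion}, our results leave the characteristics $2$ and $3$ open. There the analysis of $\LL(\alpha)$ has to be different: for $p=2$ the algebra $\fsl_2$ is nilpotent, and for $p=3$ the grading argument of Proposition~\ref{P1} does not exclude $\mathfrak{psl}_3$.
\end{Remark}

\end{document}
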